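\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}

\title[Uniform convergence of random Hermite series]{A Short Proof of the Criterion for Almost Sure Uniform Convergence of Random Hermite Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imekraz and Latocca proved that a condition of Salem--Zygmund type characterizes the almost sure uniform convergence of Gaussian series of eigenfunctions of $-\Delta+|x|^2$ in dimension $d\geq2$, both on $\R^d$ and on $\Sp^{d-1}$. We give a short proof of their theorem. A reflection writes the variance of an increment as a sum of squares of products of Hermite functions, and a counting argument shows that a fixed proportion of these squares are large. A comparison with a Gaussian process on a tree then gives the necessity of the condition. The proof needs neither off-diagonal asymptotics of the spectral function nor the Dudley--Fernique theorem.
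\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Description of the results}

The question of when a random trigonometric series converges uniformly goes back to Paley and Zygmund \cite{PZ}. Salem and Zygmund \cite{SZ} found a sufficient condition on the tails of the squared coefficients, and the complete answer came from the theory of stationary Gaussian processes (see \cite{Fe,MP}). For series that are randomized over whole spectral subspaces, a tail condition can also be necessary. Imekraz \cite{Im22} showed this on compact manifolds. For the harmonic oscillator, sufficient conditions were given in \cite{IRT,Im19}, and Imekraz and Latocca \cite{IL} obtained the exact criterion. The purpose of this note is to simplify the proof of that criterion.

Fix $d\geq2$. For $n\in\N=\{0,1,\dots\}$, let $E_n\subset L^2(\R^d)$ be the eigenspace of $-\Delta+|x|^2$ for the eigenvalue $2n+d$, and let $(\varphi_{n,k})_k$ be any real orthonormal basis of $E_n$. One such basis consists of the products of normalized Hermite functions
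\[
h_\alpha(x)=h_{\alpha_1}(x_1)\cdots h_{\alpha_d}(x_d),\qquad
\alpha\in\Lambda_n:=\{\alpha\in\N^d:\ \alpha_1+\dots+\alpha_d=n\}.
\]
In particular $\dim E_n=\#\Lambda_n\simeq n^{d-1}$ for $n\geq1$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. The space $\mathcal H^s(\R^d)$ consists of the distributions $f=\sum f_n$ with $f_n\in E_n$ and $\sum(1+n)^s\|f_n\|_2^2<\infty$. Given such an $f$ and independent $\mathcal N(0,1)$ variables $g_{n,k}$, put
\[
f_n^{G,\omega}=\frac{\|f_n\|_2}{\sqrt{\dim E_n}}\sum_{k=1}^{\dim E_n}g_{n,k}(\omega)\,\varphi_{n,k}.
\]

\begin{theo}[Imekraz--Latocca \cite{IL}]\label{main}
For $f\in\bigcup_{s\in\R}\mathcal H^s(\R^d)$, the three properties below are equivalent:
\begin{enumerate}[(i)]
\item $\displaystyle\sum_{\ell\geq2}\frac1{\ell\sqrt{\log\ell}}\Big(\sum_{n\geq\ell}\frac{\|f_n\|_2^2}{n^{d/2}}\Big)^{1/2}<\infty$;
\item almost surely, $\sum_n f_n^{G,\omega}$ converges in $L^\infty(\R^d)$;
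\item almost surely, $\sum_n f_n^{G,\omega}$ converges in $L^\infty(\Sp^{d-1})$.
\end{enumerate}
\end{theo}

It is also noted in \cite{IL} that the unit sphere in (iii) can be replaced by a great circle, or by a sphere of another radius. Our argument gives these variants too (Remark \ref{variants}).

\subsection{Sketch of the proof of Theorem \ref{main}}

The hard implication is (iii) $\Rightarrow$ (i). It depends on the size of the increments
\begin{equation}\label{delta}
\begin{gathered}
\E\big|f_n^{G,\omega}(x)-f_n^{G,\omega}(y)\big|^2=\|f_n\|_2^2\,\delta_n(x,y)^2,\\
\delta_n(x,y)^2:=\frac1{\dim E_n}\sum_k\big(\varphi_{n,k}(x)-\varphi_{n,k}(y)\big)^2.
\end{gathered}
\end{equation}
In \cite{IL}, the square is expanded in terms of the spectral function $e_{d,n}(x,y)=\sum_k\varphi_{n,k}(x)\varphi_{n,k}(y)$. Bessel asymptotics for $e_{d,n}$ are derived from the Mehler formula, Euler--Maclaurin summation and oscillatory integrals, and a separate Taylor analysis treats nearby points. This gives two-sided bounds on $\delta_n$. The series is then compared with an auxiliary stationary process, the Dudley--Fernique theorem is applied, and the entropy integral is converted into (i).

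We replace all of these steps, and we use only the following one-sided bound for separated points.

\begin{prop}\label{sep}
There is $n_0=n_0(d)$ such that, for $n\geq n_0$ and $x,y\in\Sp^{d-1}$,
\begin{equation}\label{lower}
\frac2{\sqrt n}\leq|x-y|\leq1\quad\Longrightarrow\quad\delta_n(x,y)^2\gtrsim n^{-d/2}.
\end{equation}
\end{prop}

This bound is a consequence of the estimates of \cite{IL}, but it has a direct proof in which the square is never expanded. After an orthogonal change of variables, $x$ and $y$ are mirror images of each other:
\[
x=(b,a,\dots,a),\qquad y=(-b,a,\dots,a).
\]
Since $h_k$ has the parity of $k$, the basis $(h_\alpha)$ gives
\begin{equation}\label{mirror}
\delta_n(x,y)^2=\frac4{\#\Lambda_n}\sum_{\substack{\alpha\in\Lambda_n\\ \alpha_1\text{ odd}}}h_{\alpha_1}(b)^2\,h_{\alpha_2}(a)^2\cdots h_{\alpha_d}(a)^2.
\end{equation}
All the terms are nonnegative, so it is enough to see that each factor is rarely much smaller than $n^{-1/2}$. This is a pigeonhole count. Once \eqref{lower} is known, we restrict the series to a Cantor subset of the sphere and compare it with a process on a tree, whose maximum is bounded from below by a greedy choice.

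Several ingredients are borrowed. The doubly exponential blocks come from \cite{SZ} and are used in \cite{IL}, as are the rotational invariance and the cosine approximation of $h_k$. Using Gaussian comparison to pass from a lower bound on increments to a necessary condition is an idea of Marcus and Shepp \cite{MS}. The comparison with a tree is in the manner of Fernique \cite{Fe}; see the exposition \cite{Ma}. In the sufficiency part, we replace the mesh argument of \cite{Im19,IL} by the classical power trick for Nikolskii inequalities \cite[Chapter 4]{DL}. The new step is the combination of \eqref{mirror} with the count. It does not recover the Bessel asymptotics of \cite{IL}, which are of independent interest.

Besides the basic formulas for Hermite functions \cite[\S5.5]{Sz}, we quote four standard results and nothing from \cite{IL}. The first is the $L^2\to L^\infty$ bound for the spectral projectors \cite[Corollary 3.2, $p=\infty$]{KT}:
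\begin{equation}\label{diag}
\sup_{x\in\R^d}e_{d,n}(x,x)\lesssim(1+n)^{\frac d2-1}.
\end{equation}
As in \cite{IL}, it serves for the implication (i) $\Rightarrow$ (ii). We do not use it for the converse. The other three are in \cite[Chapter 3]{LT}.
\begin{enumerate}[(G1)]
\item A centered Gaussian process $X$ with almost surely continuous paths on a compact metric space satisfies $\E\sup|X|<\infty$.
\item If $(Y_w)$ and $(Z_w)$ are centered Gaussian vectors on the same finite index set and $\E|Y_w-Y_{w'}|^2\leq\E|Z_w-Z_{w'}|^2$ for all $w,w'$, then $\E\max Y_w\leq2\,\E\max Z_w$.
\item The maximum of $m\geq2$ independent $\mathcal N(0,1)$ variables has expectation $\gtrsim\sqrt{\log m}$.
\end{enumerate}

In Section \ref{sec-main} we deduce Theorem \ref{main} from Proposition \ref{sep}, which is proved in Section \ref{sec-sep}. The constants $C$, and those implied by $\lesssim$, $\gtrsim$ and $\simeq$, depend only on $d$.

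\section{Proof of Theorem \ref{main}}\label{sec-main}

The partial sums are continuous functions, so (ii) and (iii) are statements of uniform convergence, and (ii) implies (iii). For $j\in\N$, set
\[
N_j=16^{2^j},\qquad I_j=\{n\in\N:\ N_j\leq n<N_{j+1}\},\qquad
\sigma_j^2=\sum_{n\in I_j}\frac{\|f_n\|_2^2}{n^{d/2}}.
\]
We first check that (i) is equivalent to
\begin{equation}\label{blocks}
\sum_{j\geq0}2^{j/2}\sigma_j<\infty.
\end{equation}
Let $T_\ell=(\sum_{n\geq\ell}\|f_n\|_2^2\,n^{-d/2})^{1/2}$. For $\ell\in I_j$ we have $\log\ell\simeq2^j$ and $\sigma_{j+1}\leq T_\ell\leq\sum_{i\geq j}\sigma_i$. Since $\sum_{\ell\in I_j}1/\ell\simeq2^j$, it follows that
\[
\sum_{j\geq0}2^{j/2}\sigma_{j+1}\lesssim\sum_{\ell\geq16}\frac{T_\ell}{\ell\sqrt{\log\ell}}\lesssim\sum_{j\geq0}2^{j/2}\sum_{i\geq j}\sigma_i\lesssim\sum_{i\geq0}2^{i/2}\sigma_i.
\]
The terms with $\ell<16$ are finite whenever $T_{16}$ is, so the equivalence holds.

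\subsection{Proof of the sufficient condition}

\begin{lemm}\label{nik}
For all integers $N,p\geq1$ and all $u\in E_0+\dots+E_N$,
\[
\|u\|_\infty^{2p}\lesssim(p^2N)^{d/2}\,\|u\|_{2p}^{2p}.
\]
\end{lemm}

\begin{proof}
The space $E_0+\dots+E_N$ consists of the functions $P(x)e^{-|x|^2/2}$ with $P$ a polynomial of degree at most $N$. Hence $v(x)=u(x/\sqrt p)^p$ belongs to $E_0+\dots+E_{pN}$. By the Cauchy--Schwarz inequality and \eqref{diag},
\[
|v(x)|^2\leq\|v\|_2^2\sum_{n\leq pN}e_{d,n}(x,x)\lesssim(pN)^{d/2}\|v\|_2^2.
\]
It remains to note that $\|v\|_\infty^2=\|u\|_\infty^{2p}$ and $\|v\|_2^2=p^{d/2}\|u\|_{2p}^{2p}$.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
Fix $j$, and put $p=2^j$ and $N=N_{j+1}=16^{2p}$. Define
\[
u_m=\sum_{n=N_j}^mf_n^{G,\omega}\quad(m\in I_j),\qquad M_j=\max_{m\in I_j}\|u_m\|_\infty.
\]
The variable $u_m(x)$ is a centered Gaussian. By \eqref{diag} and orthonormality, its variance $V_m(x)$ satisfies
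\[
V_m(x)=\sum_{n=N_j}^m\frac{\|f_n\|_2^2}{\dim E_n}\,e_{d,n}(x,x)\leq C\sigma_j^2,\qquad
\int_{\R^d}V_m=\sum_{n=N_j}^m\|f_n\|_2^2\leq N^{d/2}\sigma_j^2.
\]
The moment of order $2p$ of $\mathcal N(0,1)$ is $1\cdot3\cdots(2p-1)\leq p^p$, so
\[
\E\|u_m\|_{2p}^{2p}\leq p^p\int_{\R^d}V_m^p\leq C^{p-1}p^pN^{d/2}\sigma_j^{2p}.
\]
We apply Lemma \ref{nik} and sum over the fewer than $N$ values of $m$. This gives
\[
\E M_j^{2p}\leq C^p\,p^{p+d}\,N^{d+1}\,\sigma_j^{2p}.
\]
Taking the $2p$-th root and using $N^{1/(2p)}=16$, we get $\E M_j\lesssim2^{j/2}\sigma_j$. By \eqref{blocks}, $\sum_jM_j<\infty$ almost surely. Finally,
\[
\Big\|\sum_{n=m}^{m'}f_n^{G,\omega}\Big\|_\infty\leq2\sum_{i\geq j}M_i\qquad\text{whenever }N_j\leq m\leq m',
\]
so the series is almost surely uniformly Cauchy on $\R^d$.
\end{proof}

\subsection{Proof of the necessary condition}\label{sec-nec}

Assume (iii), and let $X$ be the sum of the series on $\Sp^{d-1}$. It is a centered Gaussian process with almost surely continuous paths, so $\E\sup|X|<\infty$ by (G1). An almost surely convergent series of independent centered Gaussian variables also converges in mean square. Therefore \eqref{delta} gives
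\begin{equation}\label{incr}
\E|X(x)-X(y)|^2=\sum_n\|f_n\|_2^2\,\delta_n(x,y)^2.
\end{equation}

\textbf{Step 1: a Cantor set.} Fix $j_0\geq3$ with $N_{j_0}\geq n_0$, and let $J\geq j_0$. To each binary word $w$ of length $2^J$ we attach
\[
t_w=\sum_{i=1}^{2^J}w_i3^{-i}\in\big[0,\tfrac12\big],\qquad
x_w=\big(t_w,\sqrt{1-t_w^2},0,\dots,0\big)\in\Sp^{d-1}.
\]
Let $w|_j$ denote the prefix of $w$ of length $2^j$. Suppose that $w|_j\neq w'|_j$ for some $j\in[j_0,J]$. Since $(4/3)^{2^j}\geq4$, every $n\in I_j$ satisfies
\[
1\geq|x_w-x_{w'}|\geq|t_w-t_{w'}|\geq\tfrac12\,3^{-2^j}\geq2\cdot4^{-2^j}\geq\frac2{\sqrt n}.
\]
Proposition \ref{sep} thus applies to the whole block $I_j$, and \eqref{incr} yields
\begin{equation}\label{treeincr}
\E|X(x_w)-X(x_{w'})|^2\gtrsim\sum_{\substack{j_0\leq j\leq J\\ w|_j\neq w'|_j}}\sigma_j^2.
\end{equation}

\textbf{Step 2: comparison with a tree.} Take independent $\mathcal N(0,1)$ variables $\xi_v$, indexed by the finite binary words $v$, and put
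\[
Y_w=\sum_{j=j_0}^J\sigma_j\,\xi_{w|_j}.
\]
Then $\E|Y_w-Y_{w'}|^2$ is exactly twice the sum on the right of \eqref{treeincr}. By (G2),
\[
\E\max_wY_w\lesssim\E\max_wX(x_w)\leq\E\sup|X|.
\]

\textbf{Step 3: a greedy choice.} We build a random word $w^*$ by successive extensions, starting from the empty word. For $j=j_0,\dots,J$, let $w^*|_j$ be the word $v$ that maximizes $\xi_v$ among the extensions of length $2^j$ of the word already chosen. There are at least $2^{2^{j-1}}$ candidates, and the variables attached to words of length $2^j$ are independent of the earlier choices. By (G3), $\E\,\xi_{w^*|_j}\gtrsim2^{j/2}$. Hence
\[
\sum_{j=j_0}^J2^{j/2}\sigma_j\lesssim\E\,Y_{w^*}\leq\E\max_wY_w\lesssim\E\sup|X|<\infty.
\]
Letting $J\to\infty$ gives \eqref{blocks}, and hence (i). \qed

\section{Proof of Proposition \ref{sep}}\label{sec-sep}

\subsection{Preliminaries}

We need to know that small values of $h_k(s)$ are rare as $k$ varies.

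\begin{lemm}\label{rare}
For each $\ep\in(0,1)$ there are $\eta>0$ and $n_1$ such that, for all $n\geq n_1$ and $s\in[n^{-1/2},1]$,
\[
\#\big\{0\leq k\leq n:\ |h_k(s)|<\eta\,n^{-1/4}\big\}\leq\ep n.
\]
\end{lemm}

\begin{proof}
\textbf{Step 1.} We recall the classical approximation of $h_k$ by a sinusoid (cf.\ \cite[Chapter 8]{Sz}). Let $\mu_k=\sqrt{2k+1}$, and set
\[
(A_k,S_k)=\big(h_k(0),\cos\big)\ \text{ for even }k,\qquad
(A_k,S_k)=\big(h_k'(0)/\mu_k,\sin\big)\ \text{ for odd }k.
\]
The identities $h_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}m$ and $h_{2m+1}'(0)^2=(4m+2)h_{2m}(0)^2$ show that $|A_k|\simeq(k+1)^{-1/4}$. Since $h_k''+\mu_k^2h_k=s^2h_k$, variation of constants gives
\[
h_k(s)=A_kS_k(\mu_ks)+\frac1{\mu_k}\int_0^s\sin\big(\mu_k(s-t)\big)\,t^2h_k(t)\,\mathrm dt.
\]
Thus $M=\max_{[0,1]}|h_k|$ satisfies $M\leq|A_k|+M/3$. On $[0,1]$, the last term is therefore at most $M/(3\mu_k)\leq|A_k|/\mu_k$ in absolute value, and
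\begin{equation}\label{sinus}
|h_k(s)|\geq|A_k|\Big(|S_k(\mu_ks)|-\frac1{\mu_k}\Big)\qquad(0\leq s\leq1).
\end{equation}

\textbf{Step 2.} Put $\tau=\ep/32$. Suppose that $k\leq n$ satisfies
\begin{equation}\label{good}
\mu_k\geq4/\tau\qquad\text{and}\qquad\operatorname{dist}\big(\mu_ks,\tfrac\pi2\Z\big)\geq\tau.
\end{equation}
Then $|S_k(\mu_ks)|\geq\sin\tau\geq\tau/2$. So \eqref{sinus} gives $|h_k(s)|\geq\tau|A_k|/4\geq\eta\,n^{-1/4}$, where $\eta>0$ depends only on $\ep$.

The first condition in \eqref{good} fails for at most $16/\tau^2$ indices. For the second, note that the points $\mu_0s<\dots<\mu_ns$ lie in $[0,2s\sqrt n]$ and have gaps at least $s/\mu_n\geq s/(2\sqrt n)$. Since $s\sqrt n\geq1$, at most $2s\sqrt n+2\leq4s\sqrt n$ multiples of $\pi/2$ lie within $\tau$ of this interval. Each of them is within $\tau$ of at most $1+4\tau\sqrt n/s$ of the points. Altogether, the number of indices for which \eqref{good} fails is at most
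\[
\frac{16}{\tau^2}+4s\sqrt n\Big(1+\frac{4\tau\sqrt n}s\Big)\leq\frac{16}{\tau^2}+4\sqrt n+\frac{\ep n}2,
\]
which is at most $\ep n$ for large $n$.
\end{proof}

\subsection{Proof of \eqref{lower}}

The quantity $\dim(E_n)\,\delta_n(x,y)^2$ is the squared norm of the linear form $u\mapsto u(x)-u(y)$ on $E_n$. It is therefore independent of the basis. It is also unchanged when an orthogonal map is applied to both $x$ and $y$, because $O(d)$ acts isometrically on $E_n$. Any two pairs of unit vectors at the same distance are related by such a map, so we may assume that
\[
x=(b,a,\dots,a),\quad y=(-b,a,\dots,a),\qquad b=\frac{|x-y|}2,\quad a=\sqrt{\frac{1-b^2}{d-1}}.
\]
The difference $h_\alpha(x)-h_\alpha(y)$ equals $2h_\alpha(x)$ if $\alpha_1$ is odd and vanishes otherwise, which proves \eqref{mirror}. By hypothesis $b\in[n^{-1/2},\frac12]$, and hence $a\in[n^{-1/2},1]$ for large $n$.

For some $\kappa=\kappa(d)\in(0,1)$ and all large $n$, at least $\kappa n^{d-1}$ elements of $\Lambda_n$ have $\alpha_1$ odd. Indeed, we may choose $\alpha_1,\dots,\alpha_{d-1}$ freely in $[0,n/d]$ with $\alpha_1$ odd. Apply Lemma \ref{rare} with $\ep=\kappa/(d\,2^{d-1})$, at $s=b$ and at $s=a$. Discard every $\alpha$ for which one of the $d$ factors of $h_\alpha(x)$ has absolute value less than $\eta n^{-1/4}$. At most $(n+1)^{d-2}$ elements of $\Lambda_n$ have a given value in a given coordinate, so the number discarded is at most
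\[
d\cdot\ep n\cdot(n+1)^{d-2}\leq\tfrac\kappa2\,n^{d-1}.
\]
At least $\frac\kappa2n^{d-1}$ terms of the sum in \eqref{mirror} remain, and each is at least $\eta^{2d}n^{-d/2}$. Since $\#\Lambda_n\simeq n^{d-1}$, we conclude that $\delta_n(x,y)^2\gtrsim n^{-d/2}$. \qed

\begin{rema}\label{variants}
In (iii), $\Sp^{d-1}$ can be replaced by any subset of $\R^d$ that contains a nontrivial arc of a great circle of $R\,\Sp^{d-1}$, for some $R>0$. To see this, let the constants depend on $R$ and on the arc. Lemma \ref{rare} holds for $s\in[n^{-1/2},R]$: for $\mu_k\geq R^3$, the bound \eqref{sinus} holds on $[0,R]$ with $R^3/\mu_k$ in place of $1/\mu_k$, and in the count $4\sqrt n$ becomes $4R\sqrt n$. Taking $a=\sqrt{(R^2-b^2)/(d-1)}$, we obtain \eqref{lower} on $R\,\Sp^{d-1}$ for $2/\sqrt n\leq|x-y|\leq R$. In Section \ref{sec-nec}, replace $t_w$ by $\rho t_w$ with $\rho\in(0,1]$ small, and carry the points $x_w$ into the arc by the dilation of ratio $R$ and an orthogonal map. The argument then applies as soon as $j_0$ also satisfies $(4/3)^{2^{j_0}}\geq4/(R\rho)$.
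\end{rema}

\end{document}
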